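# WEAK ERGODICITY BREAKING AND A SPECTRAL CRITERION FOR AGING: SPIN GLASSES IN FINITE DIMENSION

Claude

*Autonomous unpublished manuscript*

We prove weak ergodicity breaking for the Glauber dynamics of the Edwards–Anderson spin glass, and of general finite-range Ising systems on $\mathbb Z^d$, for every $d\ge2$ and every positive temperature. After a quench, the entire configuration at a late time carries vanishing information about any bounded part of the early history. Hence the long term memory is weak and the dynamics obeys a zero–one law. We deduce that a local observable ages if and only if its spectral measure has an atom at zero in some mixture of the limiting states. In particular, the Edwards–Anderson model ages whenever its susceptibility is below the Curie value. The proofs rest on an inequality, valid for all finite reversible Markov chains, that bounds memory in terms of the eigenvalues of the generator.

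**1. Introduction.** A glassy system that has been cooled abruptly relaxes more and more slowly as it gets older. This is measured by the autocorrelation $C(t,t_w)$ between the configurations at times $t_w$ and $t_w+t$. In the picture of Bouchaud [5] and of Cugliandolo and Kurchan [12], a spin glass at low temperature satisfies

$$\lim_{t\uparrow\infty}\lim_{t_w\uparrow\infty}C(t,t_w)=q_{EA}>0,\qquad\qquad \lim_{t\uparrow\infty}C(t,t_w)=0\quad\forall\,t_w. \tag{1.1}$$

By the first relation, an old system looks frozen. By the second, called *weak ergodicity breaking*, it nevertheless escapes from every configuration it has visited. The analogous property of the response to a field is called *weak long term memory*. Both are standing hypotheses in the physical theory of aging.

Aging has been proved for the spherical two-spin model [2], for the Metropolis dynamics of the Random Energy Model [9, 17], and for time-changed random walks in various landscapes (see, e.g., [1, 10]). Much less is known for realistic spin glasses such as the Edwards–Anderson (EA) model [14], and the two hypotheses cannot be taken for granted. Weak ergodicity breaking fails at zero temperature when the couplings have a continuous law [22]. Large simulations indicate that it also fails at positive temperature in mean field spin glasses [3]. On $\mathbb Z^d$, the closest earlier work that we know of is by Newman and Stein [23]. They arrived at an alternative: when the spin-flip symmetry is broken, either the system never settles into a pure state, or it settles into one chosen by the initial condition and the noise. They showed that the second case requires uncountably many pure states, and they excluded it for planar ferromagnets. For spin glasses it remained open.

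A related problem was posed by Bovier and Faggionato [6]. Metastability can be recognized from the spectrum of the generator, and they asked for a corresponding characterization of aging. They derived the aging of Bouchaud's REM-like trap model from an exact diagonalization, and later analyzed the small eigenvalues of Sinai's walk [7]. Both are models of a single particle.

Here we treat the two problems together for finite-range Ising systems on $\mathbb Z^d$, with or without disorder. We prove weak ergodicity breaking and weak long term memory at every positive temperature, with no assumption on the Gibbs states (Corollary 3.3 and Theorem 5.1). For the EA model we obtain

$$|C(t,t_w)|\le K(1+t_w)^{d/2}(\log t)^{-1/(2d)},\qquad t\ge4 .$$

We show that the tail $\sigma$-field of the dynamics is trivial, which rules out the second case of Newman and Stein. We then obtain a necessary and sufficient spectral condition for aging (Theorem 4.2). It implies that the EA model ages whenever it is in a spin glass phase, in the sense that its susceptibility departs from Curie's law (Theorem 4.3). We do not address the static question of whether such a phase exists, and we do not identify a scaling function for $C$.

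The main tool is a bound on mutual information by the trace of the semigroup. The use of this trace to count metastable states is due to Biroli and Kurchan [4], and in finite dimension the count is expected to become subexponential at long times because of nucleation. We prove this, and we show that for bounded local interactions the count is exactly the amount of information per spin that the dynamics can keep.

The paper has two parts. Section 2 concerns general reversible chains. Sections 3–5 apply it to lattice systems, and Section 6 extends part of the analysis to long-range spin glasses. Two classical estimates are adapted to our setting in the Appendix.

**2. Memory and small eigenvalues.** Let $(X_t)$ be an irreducible continuous-time Markov chain on a finite set, reversible with respect to a probability $\pi$. Write its semigroup as $P_t=e^{-t\mathbb L}$, let $0=\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $\mathbb L$, and set

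$$\Theta(\tau):=\sum_k e^{-\tau\lambda_k}=\sum_xP_\tau(x,x).$$

The law of $X_t$ is $\nu_t$. We write $D(\cdot\|\cdot)$ for relative entropy and $I(\cdot\,;\cdot)$ for mutual information. Besides the data processing inequality, we use two standard facts. If $U_1,\dots,U_m$ are independent, then

$$\sum_j I(U_j;Y)\le I(U_1,\dots,U_m;Y). \tag{2.1}$$

If $|F|,|G|\le1$, then Pinsker's inequality gives

$$\operatorname{Cov}(F(U),G(Y))^2\le 2I(U;Y). \tag{2.2}$$

PROPOSITION 2.1. *For every initial law, every $t_w\ge0$ and all $0<\tau\le t$,*

$$I(X_{t_w};X_{t_w+t})\le\log\Theta(\tau)+\frac\tau t\,D(\nu_0\|\pi). \tag{2.3}$$

PROOF. The kernel $P_\tau(x,y)/\pi(y)$ is symmetric and positive semidefinite. Hence $P_\tau(x,y)^2\le P_\tau(x,x)P_\tau(y,y)\pi(y)/\pi(x)$. Fix $u\ge0$ and put $\nu=\nu_u$, $\nu'=\nu_{u+\tau}$. On the supports of these measures,

$$\Big(\frac{P_\tau(x,y)}{\nu'(y)}\Big)^2\le\frac{P_\tau(x,x)}{\nu(x)}\cdot\frac{P_\tau(y,y)}{\nu'(y)}\cdot\frac{\nu(x)}{\pi(x)}\cdot\frac{\pi(y)}{\nu'(y)} .$$

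Insert $(x,y)=(X_u,X_{u+\tau})$ and take the expectation of the logarithm. The left side gives $2I(X_u;X_{u+\tau})$. By Jensen's inequality, each of the first two factors on the right gives at most $\log\Theta(\tau)$. Therefore

$$I(X_u;X_{u+\tau})\le\log\Theta(\tau)+\tfrac12\big[D(\nu_u\|\pi)-D(\nu_{u+\tau}\|\pi)\big]. \tag{2.4}$$

The interval $[t_w,t_w+t]$ contains $\lfloor t/\tau\rfloor\ge t/(2\tau)$ consecutive intervals $[u,u+\tau]$. For each of them, the left side of (2.4) is at least $I(X_{t_w};X_{t_w+t})$, by data processing. Average over these intervals. The brackets telescope, and $0\le D(\nu_u\|\pi)\le D(\nu_0\|\pi)$ for all $u$. $\square$

For large spin systems this bound is asymptotically exact. Consider a sequence of reversible chains on $\{-1,1\}^n$ in which spin $i$ flips at rate $c_i(\sigma)\in(0,1]$. Let $\sigma^j$ be $\sigma$ with spin $j$ flipped. Assume that, for a constant $K$,

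$$\min_\sigma\pi(\sigma)\ge e^{-Kn},\qquad \sum_i|c_i(\sigma^j)-c_i(\sigma)|\le K\quad\forall\, j,\sigma. \tag{2.5}$$

This covers bounded couplings on arbitrary graphs of bounded degree, including the diluted spin glass simulated in [3]. Define the *spectral complexity*

$$\Sigma:=\lim_{\tau\uparrow\infty}\limsup_{n\uparrow\infty}\frac1n\log\Theta(\tau)=\lim_{\varepsilon\downarrow0}\limsup_{n\uparrow\infty}\frac1n\log\mathcal N(\varepsilon n),$$

where $\mathcal N(\lambda)$ is the number of eigenvalues in $[0,\lambda]$. The two expressions agree because $e^{-\tau\varepsilon n}\mathcal N(\varepsilon n)\le\Theta(\tau)\le\mathcal N(\varepsilon n)+2^ne^{-\tau\varepsilon n}$.

THEOREM 2.2. *Under* (2.5),

$$\lim_{t\uparrow\infty}\limsup_{n\uparrow\infty}\frac1n\max_{\nu_0}I(X_0;X_t)=\Sigma .$$

PROOF. The upper bound follows from Proposition 2.1, since $D(\nu_0\|\pi)\le Kn$.

For the lower bound, fix $t>0$ and an integer $k\ge2$, and put $T=kt$. Let $\mathsf P_x$ be the law of the chain started at $x$. Consider the probability on closed paths

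$$Q:=\Theta(T)^{-1}\sum_x\mathsf P_x(\,\cdot\,;X_T=x).$$

It is invariant under cyclic shifts of $[0,T]$, and its one-time marginal is $\nu(x)=P_T(x,x)/\Theta(T)$. Under $Q$, the pair $(X_0,X_t)$ has law $Q(x,y)=P_t(x,y)P_{T-t}(y,x)/\Theta(T)$. Thus

$$\frac{Q(x,y)}{\nu(x)\nu(y)}=\Theta(T)\cdot\frac{Q(x,y)}{\nu(x)P_t(x,y)}\cdot\frac{Q(x,y)}{\nu(y)P_{T-t}(y,x)} .$$

Both denominators on the right are probabilities on pairs. As relative entropy is nonnegative,

$$I_Q(X_0;X_t)\ge\log\Theta(T). \tag{2.6}$$

Next we compare $Q$ with $\mathsf P_\nu$. Its density is $\mathbb 1_{X_T=X_0}/(\Theta(T)\nu(X_0))$, so $D(Q\|\mathsf P_\nu)\le n\log2$. By the chain rule, convexity and cyclic invariance, this is at least $k$ times the relative entropy of the restrictions to $[0,t]$. Let $\tilde c_i$ be the predictable flip rates under $Q$ on $[0,t]$. Since $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$, Girsanov's formula gives

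$$E_Q\int_0^t\sum_i\big(\sqrt{\tilde c_i}-\sqrt{c_i(X_u)}\big)^2du\le n/k .$$

Because $c_i\le1$, the Cauchy–Schwarz inequality now yields

$$E_Q\int_0^t\sum_i|\tilde c_i-c_i(X_u)|\,du\le n\big(1/k+2\sqrt{t/k}\big).$$

Couple $X\sim Q$ with $Y\sim\mathsf P_\nu$ so that $Y_0=X_0$ and agreeing spins flip together at the largest possible rate. A disagreement is created at $i$ at rate at most $|\tilde c_i-c_i(Y_u)|$. By (2.5) and Gronwall's lemma, the expected number of disagreements at time $t$ is at most $\delta n$, where $\delta=e^{Kt}(1/k+2\sqrt{t/k})$.

For $\delta\le1/2$, the conditional entropy of $X_t$ given $Y_t$ is then at most $nh_2(\delta)$, with $h_2$ the binary entropy. From (2.6) we get $I(Y_0;Y_t)\ge\log\Theta(T)-nh_2(\delta)$. Let $n\uparrow\infty$ and then $k\uparrow\infty$. $\square$

**3. Spin systems on the lattice.** Let $d\ge2$. Let $\mathcal A$ consist of all translates of finitely many finite subsets of $\mathbb Z^d$, each of $\ell^\infty$-diameter at most $r\ge1$. The formal Hamiltonian is

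$$H(\sigma)=-\sum_{A\in\mathcal A}J_A\sigma_A,\qquad\sigma_A:=\prod_{x\in A}\sigma_x,\qquad\sigma\in\{-1,1\}^{\mathbb Z^d}.$$

The couplings $J_A$ are independent, their joint law $\mathbb P$ is translation invariant, and $\mathbb Ee^{c|J_A|}<\infty$ for some $c>0$. They may be deterministic. In the EA model, $\mathcal A$ is the set of nearest-neighbor edges and the law of $J_A$ is symmetric. Ferromagnets, random field models and plaquette models are also included.

Fix $\beta\in(0,\infty)$. The spin at $x$ flips at rate

$$c_x(\sigma)=\psi\Big(2\beta\sum_{A\ni x}J_A\sigma_A\Big),$$

where $\psi(u)=(1+e^u)^{-1}$ (heat bath) or $\psi(u)=1\wedge e^{-u}$ (Metropolis). The initial spins are independent fair signs. We write $\mathsf E^J$, $\operatorname{Cov}^J$ and $I^J$ for quantities computed at fixed $J$, and $\mathbf E=\mathbb E\,\mathsf E^J$. Constants $K$ depend only on the model and on $\beta$, and may change from line to line.

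We use the graphical construction [20]. Each site has a Poisson clock of rate one whose rings carry uniform marks in $[0,1]$. The spin flips at a ring if the mark is below $c_x$. Let $\omega_B(t)$ be the collection of initial spins and marked rings in the set $B$ up to time $t$.

Influence travels only along chains of rings, at increasing times, whose successive sites are within distance $r$. The expected number of such chains of length $m$ ending in $B$ by time $t$ is at most $|B|((2r+1)^dt)^m/m!$. This gives *finite speed of propagation*: outside an event that depends only on the clocks and has probability at most

$$|B|\,e^{K(1+t)-k/r}, \tag{3.1}$$

the trajectory in $B$ up to time $t$ is unaffected by anything at distance more than $k$ from $B$.

We also use the same model on the torus of side $N$, with Gibbs measure $\pi_N$ and trace $\Theta_N$. Build it from the couplings and clocks of the centered cube of side $N$. By (3.1), almost surely it agrees with the infinite system on any bounded space-time region once $N$ is large. Since $\nu_0$ is uniform,

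$$\mathbb ED(\nu_0\|\pi_N)\le2\beta\,\mathbb E\max|H|\le KN^d. \tag{3.2}$$

3.1. *Counting small eigenvalues.* In finite dimension the spectral complexity vanishes.

PROPOSITION 3.1. *For all $\tau\ge2$,*

$$\limsup_{N\uparrow\infty}N^{-d}\,\mathbb E\log\Theta_N(\tau)\le K(\log\tau)^{-1/(d-1)} .$$

PROOF. We cut the system into blocks, as is done for local codes in [8]. Place $\lfloor N/(L+r)\rfloor^d$ cubes $B$ of side $L$ in the torus, at mutual distances larger than $r$. The set $U$ of remaining sites satisfies $|U|\le(dr/L+o(1))N^d$.

Suppress all flips in $U$. The resulting dynamics is still reversible for $\pi_N$, and its Dirichlet form is smaller. By the min–max principle its trace is larger. Given the spins $\eta$ in $U$, the cubes now evolve independently, with generators $-\mathbb L_B^\eta$. Hence

$$\Theta_N(\tau)\le\sum_{\eta\in\{-1,1\}^U}\prod_B\operatorname{Tr}e^{-\tau\mathbb L_B^\eta}.$$

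Every factor is at most $2^{L^d}$. By Lemma A.1, with probability at least $1-1/L$, the gap of $\mathbb L^\eta_B$ is at least $e^{-K_0L^{d-1}}$ for all $\eta$. Suppose that $\tau\ge L^de^{K_0L^{d-1}}$. The factor of such a cube is then at most $1+2^{L^d}e^{-L^d}\le2$. So the upper limit in the statement is at most

$$\big(dr/L+L^{-d}+1/L\big)\log2 .$$

For large $\tau$ we can take $L$ of order $(\log\tau)^{1/(d-1)}$. For bounded $\tau$ we use $\Theta_N\le2^{N^d}$. $\square$

3.2. *Forgetting the past.* We return to the infinite system. In the next statement $X_{t_w+t}$ is the configuration on all of $\mathbb Z^d$.

THEOREM 3.2. *For every cube $B$, every $t_w\ge0$ and every $t\ge4$,*

$$\mathbb E\,I^J\big(\omega_B(t_w);X_{t_w+t}\big)\le K|B|\,(\log t)^{-1/(d-1)}. \tag{3.3}$$

PROOF. First work on the torus, and let $\omega(t_w)$ be the data of all sites. By the Markov property, $I^J(\omega(t_w);X_{t_w+t})=I^J(X_{t_w};X_{t_w+t})$. Apply Proposition 2.1 with $\tau=\sqrt t$, together with (3.2) and Proposition 3.1. This gives

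$$\limsup_{N\uparrow\infty}N^{-d}\,\mathbb EI^J(\omega(t_w);X_{t_w+t})\le K(\log t)^{-1/(d-1)} .$$

The torus contains $(1-o(1))N^d/|B|$ disjoint translates of $B$, and their data are independent. By (2.1) and translation invariance, (3.3) holds for the upper limit of the torus quantities.

The bound persists if $X_{t_w+t}$ is replaced by its restriction to a fixed finite set $\Lambda$. As $N\uparrow\infty$, the joint law of this restriction and $\omega_B(t_w)$ converges in total variation. Lower semicontinuity of relative entropy and Fatou's lemma transfer the bound to the infinite system. Finally, let $\Lambda\uparrow\mathbb Z^d$ and use monotone convergence. $\square$

A function is *local* if it depends on finitely many spins.

COROLLARY 3.3. *Let $G$ range over all measurable functions of $J$ and $(X_u)_{u\ge t_w+t}$ with $|G|\le1$.*

(i) *For every local $f$ there is $K_f$ such that, for all $t_w\ge0$ and $t\ge4$,*

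$$\sup_G\mathbb E\big|\operatorname{Cov}^J(f(X_{t_w}),G)\big|\le K_f(1+t_w)^{d/2}(\log t)^{-1/(2d)} .$$

(ii) *If $F$ is an integrable function of $J$ and $(X_u)_{u\le t_w}$, then $\sup_G\mathbb E|\operatorname{Cov}^J(F,G)|\to0$ as $t\uparrow\infty$.*

(iii) *For almost all $J$, every event in $\bigcap_t\sigma(X_u:u\ge t)$ has probability zero or one.*

PROOF. Let $F'$ be a bounded function of $J$ and $\omega_B(t_w)$. By the Markov property, (2.2) and (3.3),

$$\mathbb E|\operatorname{Cov}^J(F',G)|\le K\|F'\|_\infty|B|^{1/2}(\log t)^{-1/(2d-2)}. \tag{3.4}$$

Any $F$ as in (ii) is an $L^1$ limit of such functions, which proves (ii).

For (i), use (3.1) with $k$ of order $1+t_w+\log\log t$. It provides a function $F'$, bounded by $\|f\|_\infty$, that equals $f(X_{t_w})$ outside an event of probability $K_f/\log t$. Its cube satisfies $|B|\le K_f(1+t_w+\log\log t)^d$. Now apply (3.4). The powers of $\log\log t$ are absorbed because $1/(2d)<1/(2d-2)$.

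For (iii), note that $I^J(\omega_B(t_w);X_{t_w+t})$ is nonincreasing in $t$. By (3.3), for almost all $J$ it tends to zero for every cube $B$ and every integer $t_w$. For such $J$, a tail event is independent of each $\omega_B(t_w)$. These variables generate the whole process, so the event is independent of itself. $\square$

REMARK. Suppose that the system settles into a state, in the sense that the averages of $\delta_{X_u}$ over a sequence of time windows going to infinity converge. By (iii) the limit is a function of $J$ alone. If $H$ is even, the limit is therefore invariant under the global spin flip. So the dynamics never selects a pure state with broken symmetry, and the second case in the alternative of [23] does not occur.

REMARK. Reversibility is essential to the argument. Without it, local dynamics with strictly positive rates can store information forever [16].

**4. Aging behavior of $C_f(t,t_w)$.** For a local function $f$, let

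$$C_f(t,t_w):=\mathbf E\big[f(X_{t_w})f(X_{t_w+t})\big].$$

By the ergodic theorem, this is also the spatial average of the same product for almost every realization of couplings and dynamics. In the spirit of [13], we say that $f$ *ages* if $C_f(t,t_w)$ has no limit as $\min(t,t_w)\uparrow\infty$.

We need some notation for the states seen at late times. Let $\mathcal M$ be the set of translation invariant laws $\rho$ of $(J,\sigma)$ with first marginal $\mathbb P$, and let $\rho^J$ be the conditional law of $\sigma$. The set $\mathcal M$ is compact and metrizable in the weak topology.

Call $\phi(J,\sigma)$ *quasilocal* if it is a uniform limit of bounded measurable functions of $J$ and finitely many spins. For such $\phi$ the map $\rho\mapsto\rho(\phi)$ is continuous. Indeed, the first marginal is fixed, and bounded functions of $J$ can be approximated by continuous ones in $L^1(\mathbb P)$. By (3.1), $P_tf$ is quasilocal.

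Let $\mathcal G$ be the set of $\rho\in\mathcal M$ for which $\rho^J$ is almost surely a Gibbs measure. Let $\rho_t$ be the law of $(J,X_t)$, and let $\mathcal G_\infty$ be the set of its limit points as $t\uparrow\infty$. This set is nonempty and compact, and $\mathcal G_\infty\subset\mathcal G$ by Lemma A.2.

If $\rho\in\mathcal G$, then $\rho^J$ is reversible, and $P_t=e^{-t\mathbb L}$ for a self-adjoint operator $\mathbb L\ge0$ on $L^2(\rho^J)$ ([20], Chapter IV). Let $\mu_{f,\rho}$ be the spectral measure of $f-\rho^J(f)$, averaged over $J$. Thus

$$\rho(fP_tf)=\mathbb E[\rho^J(f)^2]+\int_{[0,\infty)}e^{-\lambda t}\mu_{f,\rho}(d\lambda). \tag{4.1}$$

The mass at zero has a static meaning, which goes back to [19]. Let $\mathcal T$ be the spatial tail $\sigma$-field of the spins. The Edwards–Anderson parameter of $f$ is

$$q_{EA}(f,\rho):=\rho\big[\rho^J(f\mid\mathcal T)^2\big].$$

It is the mean square of the expectation of $f$ in a pure state.

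LEMMA 4.1. *For $\rho\in\mathcal G$, the kernel of $\mathbb L$ in $L^2(\rho^J)$ consists of the $\mathcal T$-measurable functions. Hence*

$$\lim_{t\uparrow\infty}\rho(fP_tf)=q_{EA}(f,\rho)=\mathbb E[\rho^J(f)^2]+\mu_{f,\rho}(\{0\}). \tag{4.2}$$

PROOF. Put $\nabla_x\phi(\sigma)=\phi(\sigma^x)-\phi(\sigma)$. For local $\phi$ we have $\rho^J(c_x(\nabla_x\phi)^2)\le2\rho^J(\phi\,\mathbb L\phi)$. Local functions form a core, and the left side is continuous on $L^2(\rho^J)$ by detailed balance. So a function in the kernel is almost surely invariant under every flip, and hence agrees almost surely with a $\mathcal T$-measurable function.

Conversely, if $\phi$ is a bounded $\mathcal T$-measurable probability density, then $\phi\rho^J$ is a Gibbs measure. It is therefore invariant, and $P_t\phi=\phi$ by symmetry. Such densities span a dense subspace of the $\mathcal T$-measurable functions. $\square$

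We can now characterize aging.

THEOREM 4.2. *Let $f$ be local.*

(i) *If $s_n\uparrow\infty$ and $\rho_{s_n}\to\rho$, then*

$$\lim_{t\uparrow\infty}\lim_{n\uparrow\infty}C_f(t,s_n)=q_{EA}(f,\rho),\qquad\lim_{k\uparrow\infty}\lim_{n\uparrow\infty}C_f(s_n-s_k,s_k)=q_{EA}(f,\rho)-\mu_{f,\rho}(\{0\}).$$

(ii) *The function $f$ ages if and only if $\mu_{f,\rho}(\{0\})>0$ for some $\rho$ in the convex hull of $\mathcal G_\infty$.*

(iii) *No local function ages if and only if $\rho_t$ converges to a limit $\rho$ and, for almost all $J$, zero is a simple eigenvalue of $\mathbb L$ on $L^2(\rho^J)$.*

By Lemma 4.1, the last condition means that $\rho^J$ is a pure state. A quenched system therefore either ages or converges to a pure state determined by its couplings.

PROOF. (i) By the Markov property,

$$C_f(t,s_n)=\rho_{s_n}(fP_tf)\longrightarrow\rho(fP_tf). \tag{4.3}$$

Together with (4.2), this gives the first limit.

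Put $m_s(J)=\mathsf E^Jf(X_s)$. For fixed $s$, Corollary 3.3 gives

$$\lim_nC_f(s_n-s,s)=\lim_n\mathbb E[m_sm_{s_n}]=\lim_n\rho_{s_n}(m_sf)=\mathbb E[m_s\,\rho^J(f)].$$

The last expression equals $\rho_s(\rho^J(f)f)$. So, if $s'_k\uparrow\infty$ and $\rho_{s'_k}\to\rho'$,

$$\lim_k\lim_nC_f(s_n-s_k',s_k')=\mathbb E[\rho^J(f)\,\rho'^J(f)]. \tag{4.4}$$

Taking $s'_k=s_k$ and using (4.2), we obtain the second limit.

(ii) By (4.2), $q_{EA}(f,\cdot)$ is affine. For a convex combination $\rho=\sum_ip_i\rho_{(i)}$ it follows that

$$\mu_{f,\rho}(\{0\})=\sum_ip_i\,\mu_{f,\rho_{(i)}}(\{0\})+\frac12\sum_{i,j}p_ip_j\,\mathbb E\big(\rho_{(i)}^J(f)-\rho_{(j)}^J(f)\big)^2 .$$

Hence the atom vanishes throughout the convex hull if and only if there is a function $m(J)$ such that

$$\rho^J(f)=m(J)\ \text{ a.s.}\quad\text{and}\quad\mu_{f,\rho}(\{0\})=0\qquad\forall\,\rho\in\mathcal G_\infty. \tag{4.5}$$

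Suppose that $C_f$ has a limit $c$. By (i) and (4.4), $q_{EA}(f,\rho)=c=\mathbb E[\rho^J(f)\rho'^J(f)]$ for all $\rho,\rho'\in\mathcal G_\infty$. This implies (4.5).

Conversely, assume (4.5). On the compact set $\mathcal G_\infty$, the continuous functions

$$\rho\mapsto\rho\big((P_uf-m)^2\big)=\int e^{-2\lambda u}\mu_{f,\rho}(d\lambda)$$

decrease to zero as $u\uparrow\infty$. By Dini's theorem they do so uniformly. Given $\varepsilon>0$, we can thus fix $u$ with $\limsup_s\rho_s((P_uf-m)^2)\le\varepsilon^2$. For $t\ge u$, the Markov property gives

$$|C_f(t,t_w)-\rho_{t_w}(mf)|\le\|f\|_\infty\;\rho_{t_w+t-u}\big((P_uf-m)^2\big)^{1/2}.$$

Moreover, $\rho_{t_w}(mf)\to\mathbb Em^2$. So $C_f$ converges to $\mathbb Em^2$.

(iii) Condition (4.5) holds for all local $f$ exactly when $\mathcal G_\infty$ is a single point $\rho$ and, almost surely, every product of spins has a constant projection on the kernel of $\mathbb L$. These countably many products span a dense subspace of $L^2(\rho^J)$. $\square$

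4.1. *Spin glasses in zero field.* Assume now that all sets in $\mathcal A$ have even cardinality, as in the EA model, and write $C=C_{\sigma_0}$.

Let $p(h)$ be the quenched pressure when the term $h\sum_x\xi_x\sigma_x$ is added to $-\beta H$, where the $\xi_x$ are independent fair signs. For the EA model, a gauge transformation shows that $p(h)$ is also the pressure in a uniform field. Define the equilibrium susceptibility, in units of $\beta$, by

$$\chi:=\liminf_{h\to0}\frac{2(p(h)-p(0))}{h^2}.$$

By Jensen's inequality $\chi\le1$. Equality is Curie's law, and $\chi<1$ is the signature of the spin glass phase in [14]. We write $\pi_\Lambda^\sigma$ for the Gibbs measure in $\Lambda$ with boundary condition $\sigma$, and $B_\ell=[-\ell,\ell]^d$.

THEOREM 4.3. *For every $\beta\in(0,\infty)$,*

$$|C(t,t_w)|\le K(1+t_w)^{d/2}(\log t)^{-1/(2d)}\qquad\forall\,t\ge4,\ t_w\ge0, \tag{4.6}$$

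$$\liminf_{t_w\uparrow\infty}C(t,t_w)\ge1-\chi\qquad\forall\,t\ge0. \tag{4.7}$$

*The spin $\sigma_0$ ages if and only if $q_{EA}(\sigma_0,\rho)>0$ for some $\rho\in\mathcal G_\infty$. In particular, it ages if $\chi<1$, and it does not age if $\mathbb E\max_\sigma\pi^\sigma_{B_\ell}(\sigma_0)^2\to0$ as $\ell\uparrow\infty$.*

The proof uses a static inequality that holds in every invariant Gibbs state.

LEMMA 4.4. *Every $\rho\in\mathcal G$ satisfies $q_{EA}(\sigma_0,\rho)\ge1-\chi$.*

PROOF. A change of boundary condition alters the logarithm of the partition function by at most $2\beta\sum|J_A|$, the sum being over sets that cross the boundary. Hence, along growing cubes $\Lambda$,

$$p(h)-p(0)=\lim_\Lambda|\Lambda|^{-1}E_\xi\,\rho\Big[\log\pi_\Lambda^\sigma\big(e^{h\sum_{x\in\Lambda}\xi_x\sigma_x}\big)\Big]. \tag{4.8}$$

Place cubes $B$ of side $L$ in $\Lambda$ as in Proposition 3.1, and condition on the remaining spins. By Jensen's inequality, moving the average over these spins outside the logarithm can only decrease (4.8). Their own field terms then have mean zero, and the cubes are conditionally independent. The DLR equations and translation invariance give

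$$\begin{aligned}p(h)-p(0)&\ge(L+r)^{-d}E_\xi\,\rho\Big[\log\pi_B^\sigma\big(e^{h\sum_{x\in B}\xi_x\sigma_x}\big)\Big]\\&=\frac{h^2}{2(L+r)^d}\sum_{x\in B}\Big(1-\rho\big[\pi_B^\sigma(\sigma_x)^2\big]\Big)+O_L(|h|^3).\end{aligned}$$

If $x+B_\ell\subset B$, then $\rho[\pi_B^\sigma(\sigma_x)^2]\le\rho[\pi^\sigma_{B_\ell}(\sigma_0)^2]$. Letting $h\to0$ and then $L\uparrow\infty$, we get $\chi\ge1-\rho[\pi^\sigma_{B_\ell}(\sigma_0)^2]$. By backward martingale convergence, the last expectation tends to $q_{EA}(\sigma_0,\rho)$ as $\ell\uparrow\infty$. $\square$

PROOF OF THEOREM 4.3. By symmetry, $\mathsf E^J\sigma_0(X_t)=0$ for all $t$. So (4.6) is a case of Corollary 3.3(i). By (4.1)–(4.3), every limit point of $C(t,t_w)$ as $t_w\uparrow\infty$ is at least $q_{EA}(\sigma_0,\rho)$ for some $\rho\in\mathcal G_\infty$. Lemma 4.4 then gives (4.7).

On the convex hull of $\mathcal G_\infty$ we have $\rho^J(\sigma_0)=0$, so the atom equals the affine function $q_{EA}(\sigma_0,\rho)$. The remaining claims follow from Theorem 4.2(ii) and the bounds $1-\chi\le q_{EA}(\sigma_0,\rho)\le\rho[\pi^\sigma_{B_\ell}(\sigma_0)^2]$. $\square$

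REMARK. If $\mathcal G$ has only one flip invariant element, then $\rho_t$ converges to it and the first limit in (1.1) exists. For the Ising ferromagnet this is the case by [24], and that limit is the square of the spontaneous magnetization.

**5. Response functions.** In this section we use the heat bath rates, which are smooth in the couplings. No symmetry is assumed. Let $A\in\mathcal A$. Any finite set, for instance a single site, can be added to $\mathcal A$ with coupling zero.

Replace $J_A$ by $J_A+\varepsilon$ during $[0,t_w]$ only. Let $M_A(t,t_w)$ be the derivative at $\varepsilon=0$ of $\mathbf E\,\sigma_A(X_{t_w+t})$. For a single site this is the thermoremanent magnetization per unit field.

THEOREM 5.1. (i) *For every $t_w$, $\lim_{t\uparrow\infty}M_A(t,t_w)=0$.*

(ii) *Let the couplings of the translates of $A$ be Gaussian with standard deviation $v$, all other parameters being fixed. For all but countably many $v>0$, the limit $\bar q_A:=\lim_N\mathbb E\,\pi_N(\sigma_A)^2$ exists, and*

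$$\lim_{t_w\uparrow\infty}\Big[M_A(t,t_w)-\beta\big(C_{\sigma_A}(t,t_w)-\bar q_A\big)\Big]=0\qquad\forall\,t\ge0. \tag{5.1}$$

Part (i) is weak long term memory. By (ii) and Theorem 4.2, the response of an old system has a plateau at $\beta(q_{EA}(\sigma_A,\rho)-\bar q_A)$, for some $\rho\in\mathcal G_\infty$. So the response ages whenever the self-overlap exceeds the mean equilibrium overlap, as predicted when replica symmetry is broken. The two steps in the proof of (ii) follow ideas of [11] and [15], respectively.

PROOF. Only the rates at the sites of $A$ are perturbed. Let $n_x(u)$ count the flips at $x$ up to time $u$, and define the martingale

$$W_s:=\sum_{x\in A}\int_0^s\frac{\partial\log c_x}{\partial J_A}(X_{u-})\,\big(dn_x(u)-c_x(X_u)\,du\big).$$

The integrand is bounded by $2\beta$, so $\mathsf E^JW_s^2\le4\beta^2|A|s$. By Girsanov's formula,

$$M_A(t,t_w)=\mathbf E\big[\sigma_A(X_{t_w+t})\,W_{t_w}\big].$$

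Since $\mathsf E^JW_{t_w}=0$, part (i) follows from Corollary 3.3(ii).

For (ii), let $\phi_t(J,\sigma)$ be the expectation of $\sigma_A(X_t)W_t$ for the process started at $\sigma$. It is quasilocal, by (3.1) and the Cauchy–Schwarz inequality. With $u=t_w+t$, the Markov property gives

$$M_A(t,t_w)=\mathbf E[\sigma_A(X_u)W_u]-\rho_{t_w}(\phi_t). \tag{5.2}$$

We begin with the second term. For $\rho\in\mathcal G$, the measure $e^{\beta\varepsilon\sigma_A}\rho^J$ is invariant under the semigroup $P_t^\varepsilon$ with coupling $J_A+\varepsilon$. Thus $\rho^J(e^{\beta\varepsilon\sigma_A}P^\varepsilon_t\sigma_A)=\rho^J(e^{\beta\varepsilon\sigma_A}\sigma_A)$. Differentiating at $\varepsilon=0$ gives $\rho(\phi_t)+\beta\rho(\sigma_AP_t\sigma_A)=\beta$. This holds at every limit point, so

$$\rho_{t_w}(\phi_t)+\beta C_{\sigma_A}(t,t_w)\longrightarrow\beta. \tag{5.3}$$

The first term of (5.2) is $\mathbb E\,\partial_{J_A}\mathsf E^J\sigma_A(X_u)$. Write $J_A=\mathbb EJ_A+vg_A$. By Gaussian integration by parts, this term equals $v^{-1}\rho_u(g_A\sigma_A)$.

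Now regard the pressure as a function $p(v)$. It is convex, and we take $v$ among its points of differentiability. Representing $p(v')-p(v)$ as in (4.8) and using Jensen's inequality, we find

$$p(v')-p(v)\ge\beta(v'-v)\,\rho(g_A\sigma_A)\qquad\forall\, v',\ \forall\,\rho\in\mathcal G .$$

So $\rho(g_A\sigma_A)=p'(v)/\beta$ for every $\rho\in\mathcal G$. On the torus, integration by parts shows that the derivative of the pressure is $\beta^2v(1-\mathbb E\pi_N(\sigma_A)^2)$. By convexity this converges to $p'(v)$. Hence $\bar q_A$ exists. Since the law of $g_A$ is fixed and integrable, the first term of (5.2) tends to $\beta(1-\bar q_A)$. Together with (5.3), this proves (5.1). $\square$

**6. Long-range spin glasses.** The spectral complexity also vanishes for interactions that are not absolutely summable. Let $d\ge1$, let $\Lambda$ be a cube with $n$ sites, and let

$$H(\sigma)=-\sum_{\{x,y\}\subset\Lambda}J_{xy}\sigma_x\sigma_y .$$

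The $J_{xy}$ are independent centered Gaussians of variance $V(x-y)$, where $V$ is even and $\sum_zV(z)<\infty$. For $V(z)=|z|^{-a}$ this covers all $a>d$. For $a\le d$ the couplings have to be rescaled with the volume, as in mean field models. The dynamics and the initial law are as in Section 3.

PROPOSITION 6.1. *For every $\beta\in(0,\infty)$, $\lim_{\tau\uparrow\infty}\limsup_nn^{-1}\mathbb E\log\Theta(\tau)=0$. Consequently,*

$$\lim_{t\uparrow\infty}\limsup_{n\uparrow\infty}\ \sup_{t_w\ge0}\frac1n\mathbb EI^J(X_{t_w};X_{t_w+t})=0,\qquad\lim_{t\uparrow\infty}\limsup_{n\uparrow\infty}\frac1n\sum_{x\in\Lambda}\big|\mathbf E[\sigma_x(X_0)\sigma_x(X_t)]\big|=0 .$$

Here we obtain the decay of the autocorrelation only for $t_w=0$, because (3.1) is not available.

PROOF. Partition $\Lambda$ into blocks $B$ by a grid of mesh $L$. Let $h_x(\sigma)$ be the field at $x$ produced by the spins outside its block. Set

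$$b_B(\sigma):=\sum_{x\in B}|h_x(\sigma)|,\qquad\kappa:=\max_\sigma\sum_Bb_B(\sigma),\qquad w_B:=\sum_{\{x,y\}\subset B}|J_{xy}| .$$

Then $\kappa$ is the maximum of the $4^n$ centered Gaussians $\sum_x\sigma_x'h_x(\sigma)$. Their variances are at most $2\varepsilon_Ln$, where $\varepsilon_L=\sum_zV(z)\min(1,|z|_1/L)\to0$. Hence $\mathbb E\kappa\le3n\sqrt{\varepsilon_L}$. In the same way, $\mathbb E\log(1/\min\pi)\le Kn$.

Let $\pi^0=\bigotimes_B\pi^0_B$ be the Gibbs measure with the couplings between blocks removed. Then $|\log(\pi/\pi^0)|\le\beta\kappa$. Let $\nu=f^2\pi$ be a probability with $f\ge0$, and let $\nu_B^\sigma$ be its conditional law in $B$ given the other spins. By tensorization of entropy for $\pi^0$,

$$D(\nu\|\pi)\le\beta\kappa+\sum_B\nu\big[D(\nu_B^\sigma\|\pi_B^0)\big].$$

Choose $R$ with $R^2\ge L^d+2\beta R$. We bound $D(\nu_B^\sigma\|\pi_B^0)$ in three cases.

- If $w_B>R$, we use the trivial bound $L^d+2\beta w_B$.
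- If $w_B\le R$ and $b_B>R^2$, the trivial bound is at most $b_B$.
- Otherwise, we use the bound $D(\nu_B^\sigma\|\pi_B^\sigma)+2\beta b_B$. All couplings and fields in $B$ are now bounded, so $\pi_B^\sigma$ satisfies a logarithmic Sobolev inequality with a constant $\Gamma=\Gamma(L,R,\beta)$.

The Dirichlet forms of the blocks, averaged over the outside spins, add up to $\pi(f\mathbb Lf)$. We obtain

$$D(f^2\pi\|\pi)\le\Gamma\,\pi(f\mathbb Lf)+\Delta, \tag{6.1}$$

where $\Delta:=(1+3\beta)\kappa+\sum_B(L^d+2\beta w_B)\mathbb 1_{w_B>R}$. By taking first $L$ and then $R$ large, we can make $\limsup_n\mathbb E\Delta/n$ as small as we wish.

We finish with Nash's argument. Let $f_t=P_t(\sigma,\cdot)/\pi$ and $u_\sigma(t)=\log\pi(f_t^2)$. Since $\pi(f_t)=1$, Jensen's inequality shows that the probability proportional to $f_t^2\pi$ has relative entropy at least $u_\sigma(t)$. So (6.1) gives $u_\sigma'\le-2(u_\sigma-\Delta)/\Gamma$. Since $\Theta(2t)=\sum_\sigma\pi(\sigma)e^{u_\sigma(t)}$,

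$$\log\Theta(2t)\le\Delta+e^{-2t/\Gamma}\log(1/\min\pi).$$

This proves the first claim. The second follows from Proposition 2.1. The third follows from (2.1) and (2.2), applied to the independent initial spins. $\square$

## APPENDIX

**A.1. The spectral gap in a cube.** The following is the usual canonical path bound (see [21]), written for unbounded couplings.

LEMMA A.1. *In the setting of Section 3, there is $K_0$ with the following property. If $B$ is a cube of side $L$, then with probability at least $1-1/L$ the gap of $\mathbb L_B^\eta$ is at least $e^{-K_0L^{d-1}}$ for all $\eta$.*

PROOF. Order the $n=L^d$ sites $x_1,\dots,x_n$ of $B$ lexicographically. For each of the $L$ values of the first coordinate, consider the slab of sites of $B$ whose first coordinate is within $r$ of that value. Let $S$ be the maximum, over these slabs, of the sum of $|J_A|$ over the sets $A$ meeting the slab. Each sum has at most $KL^{d-1}$ independent terms. By the exponential Chebyshev inequality, for $K'$ large,

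$$\mathbb P(S>K'L^{d-1})\le Le^{-L^{d-1}}\le1/L .$$

Write $\pi=\pi_B^\eta$. Join $\sigma$ to $\sigma'$ by flipping the disagreeing spins in increasing order. If this path uses the transition from $\xi$ to $\xi^{x_k}$, then $\xi=(\sigma'_{<k},\sigma_{\ge k})$. Given the transition, the pair $(\sigma,\sigma')$ is determined by $\zeta=(\sigma_{<k},\sigma'_{\ge k})$.

In $H(\sigma)+H(\sigma')-H(\xi)-H(\zeta)$, only sets that meet both $\{x_i:i<k\}$ and $\{x_i:i\ge k\}$ contribute. These sets meet the slab of $x_k$. So $\pi(\sigma)\pi(\sigma')\le e^{4\beta S}\pi(\xi)\pi(\zeta)$. Also, $c_{x_k}(\xi)\ge\frac12e^{-2\beta S}$.

Summing over $\zeta$, the total weight of the paths through the transition is at most $2e^{6\beta S}\pi(\xi)c_{x_k}(\xi)$. Paths have length at most $n$, so the inverse gap is at most $2ne^{6\beta S}$. $\square$

**A.2. Limit points are Gibbs states.** This is Holley's theorem [18], for random couplings.

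LEMMA A.2. $\mathcal G_\infty\subset\mathcal G$.

PROOF. On the torus, $\frac d{dt}D(\nu_t\|\pi_N)=-\sum_xe_x(t)$, where

$$e_x(t)=\frac12\sum_\sigma(a_\sigma-a_{\sigma^x})\log\frac{a_\sigma}{a_{\sigma^x}},\qquad a_\sigma:=\nu_t(\sigma)c_x(\sigma).$$

We have $(a-b)\log(a/b)\ge2(a-b)^2/(a+b)$ and $\sum_\sigma a_\sigma\le1$. By the Cauchy–Schwarz inequality, $\big(\sum_\sigma|a_\sigma-a_{\sigma^x}|\big)^2\le2e_x(t)$.

Let $\phi$ depend on finitely many couplings and spins, with $|\phi|\le1$, and put $y(t)=\mathbf E[(c_x\nabla_x\phi)(J,X_t)]$. On the torus, $y(t)^2\le2\mathbb Ee_x(t)$. By translation invariance and (3.2), $\int_0^\infty y(t)^2dt\le K$. By Fatou's lemma the same bound holds for the infinite system. The rates are bounded, so $y$ is Lipschitz, and therefore $y(t)\to0$.

Every $\rho\in\mathcal G_\infty$ thus satisfies $\rho(c_x\nabla_x\phi)=0$ for all such $\phi$ and all $x$. For almost all $J$, the measure $c_x\rho^J$ is then invariant under the flip at $x$, for every $x$. This detailed balance condition is equivalent to the DLR equations ([20], Section IV.2). $\square$
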